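\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[round,authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}

\newcommand{\btheta}{\boldsymbol{\theta}}
\newcommand{\bTheta}{\boldsymbol{\Theta}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cGc}{\mathcal{G}^{\mathrm{c}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Av}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Op}{O_{\mathrm{p}}}
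\newcommand{\op}{o_{\mathrm{p}}}
\newcommand{\T}{{\scriptscriptstyle\top}}

\begin{document}

\title{\bf\Large A Second-Moment Proof of Asymptotic Normality for\\
Autoregressive Networks with Dependent Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the limit theorem of \citet{CFKMY} for the projected
score estimator in autoregressive networks with dependent edges. The
estimator is unchanged, no stationarity is assumed, and the number of
parameters may diverge. One variance bound at the true parameter replaces the
uniform convergence of the likelihood, and with it all covering, truncation
and exponential inequalities. One linearization handles both refinement steps.
The information identity shows that the limiting variance, which the original
theorem allows to be random, is a positive constant under that theorem's own
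conditions. The limit is therefore normal without any mixing assumption, and
the basic martingale central limit theorem suffices. The argument also permits
faster growth of the number of parameters.
\end{abstract}

\noindent{\small{\it Key words}: dynamic networks, information identity,
martingale differences, partial likelihood, projected score.}

\section{Introduction}\label{sec:intro}

Likelihood inference for a dynamic network becomes delicate when each edge
responds to the past of the other edges and the network grows with the length
of the record. The state space then changes with the sample size, so the
ergodic theorem for finite Markov chains is of no help, and the parameter may
have diverging dimension.

We first recall the relevant work. Discrete-time transition models include the
temporal exponential random graph models of \citet{HFX} and \citet{KH}, and
the autoregressive (AR) networks of \citet{JLY}, in which the edge processes
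are independent. AR networks with node effects and latent traits have recently
been studied by \citet{JYY} and \citet{ZZW}. \citet{CFKMY} require the edges
to be independent only conditionally on the past. They maximize a partial
likelihood for each parameter and then refine the result twice by solving
projected score equations. The projection follows \citet{CCTW,CSZ}; see also
\citet{NL} and \citet{NNLL}. The main result of \citet{CFKMY}, their
Theorem~2, states that each coordinate of the final estimator has a mixed
normal limit. Its proof, the only one we know, passes through two
propositions, a consistency theorem and four auxiliary lemmas.

We prove that theorem in full from three observations. First, the observed
log-likelihood can be expanded about the true parameter over the whole
parameter space, with a remainder that is bounded deterministically. Only the
score and the Hessian at that one point need a probabilistic bound, and their
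variances are enough. Second, the resulting rate for the initial estimator is
already so fast that a refinement need only preserve it. A single statement
then covers both refinements. Third, the constraint that defines the
projection forces the conditional variance of the projected score to be
asymptotically nonrandom. Table~\ref{tab:compare} compares the two proofs.

\begin{table}[ht]
\centering\small
\begin{tabular}{p{0.17\textwidth}|p{0.39\textwidth}|p{0.33\textwidth}}
{\bf Step} & {\bf \citet{CFKMY}} & {\bf This paper}\\ \hline
Initial estimator & Identification, then uniform convergence by covering,
truncation, and the Bernstein and Azuma inequalities & One Taylor expansion
and one variance bound\\ \hline
Refinements & Two successive rate analyses, with maximal inequalities for the
scores & One statement, used twice\\ \hline
Limit law & Martingale limit theorem with random variance & Bounded increments
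and nonrandom variance
\end{tabular}
\caption{Ingredients of the two proofs.}\label{tab:compare}
\end{table}

The tools are not new. Expanding the likelihood about the truth under a bound
on third derivatives is the method of \citet{Cramer}; for diverging dimension,
see \citet{Portnoy} and \citet{FP}. The absorption of the cubic remainder and
the overlap weights used below come from the identification argument of
\citet{CFKMY}, where they are applied to the conditionally expected
likelihood. Our linearization condenses theirs, and is standard for projected
estimating equations \citep{NNLL,CCTW}. The variance calculation is a version
of the familiar fact that the efficient variance is a diagonal entry of the
inverse information. Our contribution is to show that these elementary steps
suffice.

Section~\ref{sec:model} sets out the model and its regularity conditions.
Section~\ref{sec:est} defines the estimators and states the results, among
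which Theorem~\ref{tm:original} is the theorem of \citet{CFKMY}. All proofs
are in Appendix~\ref{app:proofs}. They use no result of that paper.

{\it Notation.} Let $[q]=\{1,\ldots,q\}$, and let $\be_k$ be the $k$-th unit
vector of $\mathbb{R}^q$. The norms $|\cdot|_1$, $|\cdot|_2$ and
$|\cdot|_\infty$ are taken entrywise, for matrices as well as vectors. The
subvector of $\bu$ indexed by $\cI$ is $\bu_{\cI}$, and $(x,\bu_{-k})$ is
$\bu$ with its $k$-th entry replaced by $x$. Limits are taken as
$n\to\infty$. We write $a\ll b$ if $a/b\to0$, and $a\lesssim b$ if $a\le Cb$
for a constant $C$ free of $n$ and of the coordinate indices. If
$a\lesssim b\lesssim a$, we write $a\asymp b$.

\section{AR($m$) network framework}\label{sec:model}

\subsection{Model}

We observe the adjacency matrices $\bX_t=(X_{i,j}^t)$, $t\in[n]$, of
undirected networks on $p$ nodes. Put $\cF_t=\sigma(\bX_1,\ldots,\bX_t)$. For
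$t>m$, the edges $X_{i,j}^t$, $1\le i<j\le p$, are independent given
$\cF_{t-1}$, with
\[
X_{i,j}^t\mid\cF_{t-1}\sim
\mathrm{Bernoulli}\{\gamma_{i,j}^{t-1}(\btheta_0)\}.
\]
Here $\gamma_{i,j}^{t-1}(\btheta)$ is a known function of
$\bX_{t-1},\ldots,\bX_{t-m}$ and $\btheta$, and
$\btheta_0\in\bTheta\subset\mathbb{R}^q$. The order $m$ is fixed. The rest of
the model, including $p$ and $q$, may change with $n$.

Let $\cI_{i,j}\subset[q]$ index the coordinates of $\btheta$ that enter the
functions $\gamma_{i,j}^{t-1}$, and let $\cS_l=\{(i,j):i<j,\ l\in\cI_{i,j}\}$,
which is nonempty for each $l\in[q]$. The parameter $\theta_l$ is called
global if $\cS_l$ contains every pair, and local otherwise. The set of global
indices is $\cG$. Define
\[
N_l=(n-m)|\cS_l|,\qquad N_*=\min_{l\in[q]}N_l,\qquad
\delta_n=\frac{q^2}{\sqrt{N_*}}.
\]
For an array $a=(a_{i,j}^t)$ of numbers, vectors or matrices, its average over
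the observations that involve $\theta_l$ is
\[
\Av_l(a)=\frac1{N_l}\sum_{t=m+1}^n\sum_{(i,j)\in\cS_l}a_{i,j}^t.
\]
We often drop the indices $i,j,t$, so that $\gamma$ stands for
$\gamma_{i,j}^{t-1}$.

\subsection{Regularity conditions}

The following are the hypotheses of Proposition~1 of \citet{CFKMY}. The
positive constants $C_1,C_2,C_3$ and $s\geq1$ do not depend on $n$.

\begin{condition}\label{c:smooth}
For all $i<j$, $m<t\le n$ and $\btheta$, we have
$\gamma_{i,j}^{t-1}(\btheta)\{1-\gamma_{i,j}^{t-1}(\btheta)\}\ge C_1$, and the
partial derivatives of $\gamma_{i,j}^{t-1}$ of orders one to three are
continuous and at most $C_2$ in absolute value.
\end{condition}

\begin{condition}\label{c:sparse}
$|\cI_{i,j}|\le s$ for all $i<j$.
\end{condition}

\begin{condition}\label{c:eigen}
{\rm(i)} $\mathbb{P}(\cE_n)\to1$, where $\cE_n$ is the event that
\[
\frac1{n-m}\sum_{t=m+1}^n\{\bh^\T\nabla\gamma_{i,j}^{t-1}(\btheta_0)\}^2
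\ge C_3|\bh_{\cI_{i,j}}|_2^2
\quad\text{for all }i<j\text{ and }\bh\in\mathbb{R}^q.
\]
{\rm(ii)} $\sup_{\btheta\in\bTheta}|\btheta-\btheta_0|_\infty<d$, where
$d=2C_3/(C_*s^3)$ and
\[
C_*=2(2C_1^{-2}+C_1^{-3})C_2^3+3(C_1^{-1}+C_1^{-2})C_2^2+C_1^{-1}C_2.
\]
\end{condition}

\section{Estimation}\label{sec:est}

\subsection{General approach}

We restate the procedure of \citet{CFKMY}. Let $\pi_{i,j}^t(\btheta)$ be
$\gamma_{i,j}^{t-1}(\btheta)$ if $X_{i,j}^t=1$, and
$1-\gamma_{i,j}^{t-1}(\btheta)$ otherwise. The $l$-th partial log-likelihood
and its conditional information matrix are
\[
L_l(\btheta)=\Av_l\{\log\pi(\btheta)\},\qquad
\bJ_l=\Av_l\bigg[\frac{\nabla\gamma(\btheta_0)\nabla\gamma(\btheta_0)^\T}
{\gamma(\btheta_0)\{1-\gamma(\btheta_0)\}}\bigg].
\]
The $l$-th coordinate of the initial estimator $\tilde\btheta$ is the $l$-th
coordinate of a maximizer of $L_l$ over $\bTheta$. For a tuning parameter
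$\tau>0$, the projected score is
$F_l(\btheta)=\hat\bphi_l^\T\nabla L_l(\btheta)$, where
\begin{equation}\label{eq:LP}
\hat\bphi_l=\arg\min\big\{|\bu|_1:
|\nabla^2L_l(\tilde\btheta)\bu-\be_l|_\infty\le\tau\big\}.
\end{equation}
A refinement of radius $r$ sends $\bu$ to the vector $T_r(\bu)$ with
coordinates
\begin{equation}\label{eq:T}
\{T_r(\bu)\}_k=\arg\min_{x:\,|x-u_k|\le r}|F_k(x,\bu_{-k})|^2,
\qquad k\in[q].
\end{equation}
The intermediate and final estimators are
$\check\btheta=T_{\tilde r}(\tilde\btheta)$ and
$\hat\btheta=T_{\check r}(\check\btheta)$, for two radii $\tilde r$ and
$\check r$.

Two conventions implicit in the original proof are kept. The optimizers exist,
with probability tending to one, and are chosen measurably. Also,
Condition~\ref{c:smooth} is understood to hold on a convex set that contains
$\bTheta$ and, with probability tending to one, the segments searched in
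\eqref{eq:T}. All Taylor expansions take place in this set.

\subsection{Initial estimation for $\btheta_0$}

\begin{proposition}\label{pn:initial}
Under Conditions {\rm\ref{c:smooth}--\ref{c:eigen}},
$\E\{(\tilde\theta_l-\theta_{0,l})^2\,1_{\cE_n}\}\lesssim q^2/N_l$ for all
$l\in[q]$. Consequently $|\tilde\btheta-\btheta_0|_1=\Op(\delta_n)$.
\end{proposition}

See Section~\ref{pr:initial} for the proof. An argument through uniform
convergence bounds the squared estimation error by the noise in the
likelihood. The direct expansion bounds it by the noise times the error
itself, and so avoids the loss of a square root.

\subsection{Improved estimation for $\btheta_0$}

\begin{condition}\label{c:phi}
There are nonrandom vectors $\bphi_l\in\mathbb{R}^q$, which may depend on $n$,
and a constant $C_4$ such that $\max_l|\bphi_l|_1\le C_4$ and
$\max_l|\hat\bphi_l-\bphi_l|_1=\op(1)$.
\end{condition}

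This is weaker than Condition~4 of \citet{CFKMY}, in which the last maximum
must be $\Op(\omega_n)$ with $\omega_n(\log q)^{1/2}\log(qn)\to0$. The next
result, proved in Section~\ref{pr:refine}, says that a refinement is
asymptotically linear and returns an estimator to which it can be applied
again.

\begin{proposition}\label{pn:refine}
Assume Conditions {\rm\ref{c:smooth}--\ref{c:phi}}, $q(\tau+\delta_n)\to0$ and
$\delta_n\ll r\ll1$. If a random vector $\bu$ satisfies
$|\bu-\btheta_0|_1=\Op(\delta_n)$, then $\bu^+=T_r(\bu)$ satisfies
\[
\max_{k\in[q]}|u_k^+-\theta_{0,k}+F_k(\btheta_0)|
=\Op\{\delta_n(\tau+\delta_n)\}
\quad\text{and}\quad|\bu^+-\btheta_0|_1=\Op(\delta_n).
\]
\end{proposition}

The variance of the linear term is governed by the first of the two quantities
\[
\zeta_{n,l}=\bphi_l^\T\bJ_l\bphi_l,\qquad v_{n,l}=-\be_l^\T\bphi_l.
\]
The second is nonrandom. In Section~\ref{pr:variance} we show that they agree
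asymptotically. From here on the index $l$ may depend on $n$.

\begin{proposition}\label{pn:variance}
Assume Conditions {\rm\ref{c:smooth}--\ref{c:phi}} and $\tau+\delta_n\to0$.
Then $\zeta_{n,l}=v_{n,l}+\op(1)$ and $\liminf_nv_{n,l}\ge C_1/C_2^2$.
\end{proposition}

\begin{theorem}\label{tm:normal}
Assume Conditions {\rm\ref{c:smooth}--\ref{c:phi}},
$\delta_n\ll\tilde r\ll1$ and $\delta_n\ll\check r\ll1$. If
\begin{equation}\label{eq:growth}
\sqrt{N_l}\,\delta_n(\tau+\delta_n)\to0,
\end{equation}
then $(N_l/v_{n,l})^{1/2}(\hat\theta_l-\theta_{0,l})\to\mathcal{N}(0,1)$ in
distribution. The same is true of $\check\theta_l$.
\end{theorem}

To recover the original statement, put $S=\min_{l\in\cGc}|\cS_l|$ and
\begin{gather*}
c_{n,\cG}^2=\frac{q\log(np)}{\sqrt n\,p}
+\frac{q^{3/2}\log^{3/2}(np)}{\sqrt n\,p^2},\qquad
c_{n,\cGc}^2=\frac{q\log(nS)}{\sqrt{nS}}
+\frac{q^{3/2}\log^{3/2}(nS)}{\sqrt n\,S},\\
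c_n=\max\{c_{n,\cG},c_{n,\cGc}\},\qquad
\Delta_n=\max\{|\cG|c_{n,\cG}^2,\,|\cGc|^2c_{n,\cGc}^2\},
\end{gather*}
where $c_{n,\cGc}=0$ if there are no local parameters.

\begin{condition}\label{c:kappa}
$\zeta_{n,l}$ converges in probability to a random variable $\kappa_l\ge0$.
\end{condition}

\begin{theorem}[\citealp{CFKMY}, Theorem 2]\label{tm:original}
Assume Conditions {\rm\ref{c:smooth}--\ref{c:kappa}},
$\tau\lesssim\Delta_n^{1/2}$, $c_n\ll\tilde r\ll1$ and
$q\Delta_n\ll\check r\ll1$. If
$\sqrt{n|\cS_l|}\max\{q\Delta_n^{3/2},q^2\Delta_n^2\}\to0$, then
\[
\sqrt{n|\cS_l|}\,(\hat\theta_l-\theta_{0,l})\to\sqrt{\kappa_l}\,Z
\]
in distribution, with $Z\sim\mathcal{N}(0,1)$ independent of $\kappa_l$.
\end{theorem}

Sections~\ref{pr:normal} and~\ref{pr:original} prove the two theorems.

\begin{remark}\rm
The proof shows that $\kappa_l$ is almost surely the positive constant
$\lim_nv_{n,l}$. A proper normal mixture thus cannot arise in
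Theorem~\ref{tm:original}, the reason being that Condition~\ref{c:phi} takes
$\bphi_l$ nonrandom. The limit theorem with random variance used in the
original proof \citep[Corollary~3.1]{HH} asks for $\sigma$-fields that are
nested across $n$. This is not automatic when $p$ varies with $n$, and it is
not needed here. By Condition~\ref{c:phi}, one may replace $v_{n,l}$ in
Theorem~\ref{tm:normal} by $-\be_l^\T\hat\bphi_l$ to obtain confidence
intervals.
\end{remark}

\begin{remark}\rm
Let $q\asymp p$ and $|\cS_l|\asymp p$ for local $l$, so that
$\delta_n\asymp n^{-1/2}p^{3/2}$. For $\tau\lesssim\delta_n$,
\eqref{eq:growth} reads $p\ll n^{1/8}$ for a global parameter and
$p\ll n^{1/7}$ for a local one. The corresponding exponents in
Theorem~\ref{tm:original} are $1/23$ and $1/21$, up to logarithmic factors.
This compares the growth restrictions only, since both theorems rest on
Conditions \ref{c:smooth}--\ref{c:phi}. In particular,
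Condition~\ref{c:eigen}(i) fails if two parameters enter an edge probability
only through their product, because the two partial derivatives are then
proportional. The node parameters in the three examples of
\citet[Section~3]{CFKMY} enter in this way, so neither theorem covers those
examples as they stand.
\end{remark}

\appendix
\numberwithin{equation}{section}

\section{Technical proofs}\label{app:proofs}

Define the score, the centred Hessian and the overlap weights by
\[
\bg_l=\nabla L_l(\btheta_0),\qquad
\bM_l=\nabla^2L_l(\btheta_0)+\bJ_l,\qquad
w_{l,k}=\frac{|\cS_l\cap\cS_k|}{|\cS_l|}.
\]
We use one auxiliary lemma, which is verified in Section~\ref{pr:lemma}.

\begin{lemma}\label{la:basic}
Assume Conditions {\rm\ref{c:smooth}} and {\rm\ref{c:sparse}}.

{\rm(i)} Every third-order partial derivative of $\log\pi_{i,j}^t$ is at most
$C_*$ in absolute value.

{\rm(ii)} For all $l,k\in[q]$,
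\[
\E\{(\be_k^\T\bg_l)^2+|\bM_l\be_k|_2^2\}\lesssim\frac{w_{l,k}}{N_l}
\quad\text{and}\quad
\E(|\bg_l|_2^2+|\bM_l|_2^2)\lesssim\frac1{N_l}.
\]
\end{lemma}

\subsection{Proof of Proposition \ref{pn:initial}}\label{pr:initial}

Fix $l$, let $\btheta_0+\bh$ be the chosen maximizer of $L_l$, and define
$D\ge0$ by
\[
D^2=\frac1{|\cS_l|}\sum_{(i,j)\in\cS_l}|\bh_{\cI_{i,j}}|_2^2
=\sum_{k=1}^qw_{l,k}h_k^2.
\]
Since $w_{l,l}=1$, we have $|\tilde\theta_l-\theta_{0,l}|\le D$. Expand
$\log\pi_{i,j}^t(\btheta_0+\bh)$ to second order in $\bh$. By
Lemma~\ref{la:basic}(i) and $|\bh|_\infty\le d$, the absolute remainder is at
most
\[
\frac{C_*}{6}|\bh_{\cI_{i,j}}|_1^3
\le\frac{C_*s^2d}{6}|\bh_{\cI_{i,j}}|_2^2\le C_3|\bh_{\cI_{i,j}}|_2^2.
\]
On $\cE_n$ we have $\bh^\T\bJ_l\bh\ge4C_3D^2$, because
$\gamma(1-\gamma)\le1/4$. Hence, on $\cE_n$,
\[
0\le L_l(\btheta_0+\bh)-L_l(\btheta_0)
\le\bh^\T\bg_l+\tfrac12\bh^\T\bM_l\bh-2C_3D^2+C_3D^2.
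\]
Put $R_k=|\be_k^\T\bg_l|+d\sqrt q\,|\bM_l\be_k|_2$, which vanishes if
$w_{l,k}=0$. As $|\bh|_2\le d\sqrt q$, two applications of the
Cauchy--Schwarz inequality give
\[
C_3D^2\le\sum_{k=1}^q|h_k|R_k
\le D\bigg(\sum_{k:\,w_{l,k}>0}\frac{R_k^2}{w_{l,k}}\bigg)^{1/2}
\quad\text{on }\cE_n.
\]
By Lemma~\ref{la:basic}(ii), $\E(R_k^2)\lesssim qw_{l,k}/N_l$. Thus
$\E(D^21_{\cE_n})\lesssim q^2/N_l$, which is the first assertion. Taking
square roots and summing over $l$ gives
$\E(|\tilde\btheta-\btheta_0|_1\,1_{\cE_n})\lesssim\delta_n$. The second
assertion follows from Markov's inequality and $\mathbb{P}(\cE_n)\to1$.
\hfill$\Box$

\subsection{Proof of Proposition \ref{pn:refine}}\label{pr:refine}

By Lemma~\ref{la:basic}(i), the second partial derivatives of every $F_k$ are
bounded by $K=C_*\max_k|\hat\bphi_k|_1=\Op(1)$. The constraint in
\eqref{eq:LP} says that $|\nabla F_k(\tilde\btheta)-\be_k|_\infty\le\tau$.
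Therefore, for all $k$ and $\btheta$,
\begin{equation}\label{eq:grad}
|\nabla F_k(\btheta)-\be_k|_\infty\le\tau+K|\btheta-\tilde\btheta|_1.
\end{equation}
Integrating along the segment from $\btheta_0$ to $\btheta$ gives
\begin{equation}\label{eq:linear}
|F_k(\btheta)-F_k(\btheta_0)-(\theta_k-\theta_{0,k})|
\le\big(\tau+K|\tilde\btheta-\btheta_0|_1+K|\btheta-\btheta_0|_1\big)
|\btheta-\btheta_0|_1.
\end{equation}
Also, by Lemma~\ref{la:basic}(ii),
\begin{equation}\label{eq:noise}
\sum_{k=1}^q|F_k(\btheta_0)|
\le\Big(\max_k|\hat\bphi_k|_1\Big)\sum_{k=1}^q|\bg_k|_2
=\Op(qN_*^{-1/2})=\Op(\delta_n).
\end{equation}

Take $\btheta=\bu$ in \eqref{eq:linear}. With \eqref{eq:noise} and
Proposition~\ref{pn:initial}, this yields
$\max_k|F_k(\bu)|=\Op(\delta_n)=\op(r)$. On all the search segments the right
side of \eqref{eq:grad} is at most
$\tau+K(r+|\bu-\tilde\btheta|_1)=\op(1)$. So, with probability tending to one,
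the following holds for all $k$ at once: $2|F_k(\bu)|<r$, and
$x\mapsto F_k(x,\bu_{-k})$ has derivative at least $1/2$ on $[u_k-r,u_k+r]$.
This function then has exactly one zero in that interval, at distance at most
$2|F_k(\bu)|$ from $u_k$. By \eqref{eq:T}, the zero is $u_k^+$.

In particular $\max_k|(u_k^+,\bu_{-k})-\btheta_0|_1=\Op(\delta_n)$. The first
assertion is now \eqref{eq:linear} at $\btheta=(u_k^+,\bu_{-k})$, where $F_k$
vanishes. Summing it over $k$ and using \eqref{eq:noise}, we obtain
\[
|\bu^+-\btheta_0|_1=\Op(\delta_n)+\Op\{q\delta_n(\tau+\delta_n)\}
=\Op(\delta_n),
\]
which is the second. \hfill$\Box$

\subsection{Proof of Proposition \ref{pn:variance}}\label{pr:variance}

Since $\nabla F_l(\btheta_0)=(\bM_l-\bJ_l)\hat\bphi_l$,
\[
\bJ_l\bphi_l+\be_l
=\bJ_l(\bphi_l-\hat\bphi_l)+\bM_l\hat\bphi_l-\{\nabla F_l(\btheta_0)-\be_l\}.
\]
Each term on the right is $\op(1)$ in the norm $|\cdot|_\infty$. For the
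first, use $|\bJ_l|_\infty\le C_2^2/C_1$ and Condition~\ref{c:phi}. For the
second, use $|\bM_l\hat\bphi_l|_\infty\le|\bM_l|_2|\hat\bphi_l|_1$ and
Lemma~\ref{la:basic}(ii). For the third, use Proposition~\ref{pn:initial} and
\eqref{eq:grad}, which was derived without any growth restriction. Thus
$|\bJ_l\bphi_l+\be_l|_\infty=\op(1)$. As $|\bphi_l|_1\le C_4$, multiplying by
$\bphi_l^\T$ gives $\zeta_{n,l}-v_{n,l}=\op(1)$. Finally, $\bJ_l$ is positive
semidefinite, so
\[
1+\op(1)=(\be_l^\T\bJ_l\bphi_l)^2\le(\be_l^\T\bJ_l\be_l)\,\zeta_{n,l}
\le\frac{C_2^2}{C_1}\,v_{n,l}+\op(1).
\]
The lower bound follows because $v_{n,l}$ is nonrandom. \hfill$\Box$

\subsection{Proof of Theorem \ref{tm:normal}}\label{pr:normal}

Since $\sqrt{N_l}\,\delta_n\ge q^2$, \eqref{eq:growth} implies
$q(\tau+\delta_n)\to0$. By Proposition~\ref{pn:initial}, we may apply
Proposition~\ref{pn:refine} to $\bu=\tilde\btheta$, and then again to
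$\bu=\check\btheta$. Moreover,
$|(\hat\bphi_l-\bphi_l)^\T\bg_l|\le|\hat\bphi_l-\bphi_l|_1|\bg_l|_2
=\op(N_l^{-1/2})$. With \eqref{eq:growth}, this gives
\begin{equation}\label{eq:expansion}
\sqrt{N_l}\,(\hat\theta_l-\theta_{0,l})=-\sqrt{N_l}\,\bphi_l^\T\bg_l+\op(1),
\end{equation}
and the same expansion for $\check\theta_l$.

We use the following case of the martingale central limit theorem
\citep[Theorem~35.12]{Bill}. For each $n$, take a finite martingale difference
sequence with respect to a filtration of its own. If the terms are bounded in
absolute value by constants $b_n\to0$, and the sum of their conditional
variances tends to $1$ in probability, then the sum of the terms tends to
$\mathcal{N}(0,1)$ in distribution.

Starting from $\cF_m$, reveal the variables $X_{i,j}^t$ one at a time, in the
lexicographic order of $(t,i,j)$. With $\gamma$ and $\nabla\gamma$ evaluated
at $\btheta_0$, put
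\[
Y_{i,j}^t=-\frac{1}{(N_lv_{n,l})^{1/2}}\,
\frac{X_{i,j}^t-\gamma}{\gamma(1-\gamma)}\,\bphi_l^\T\nabla\gamma
\quad\text{if }(i,j)\in\cS_l,
\]
and $Y_{i,j}^t=0$ otherwise. By conditional independence, these are martingale
differences whose conditional variances add up to $\zeta_{n,l}/v_{n,l}$. By
Proposition~\ref{pn:variance}, this ratio tends to $1$ in probability, and
$v_{n,l}$ is bounded away from zero for large $n$, so that
$|Y_{i,j}^t|\lesssim N_l^{-1/2}\to0$. Their sum,
$-(N_l/v_{n,l})^{1/2}\bphi_l^\T\bg_l$, therefore tends to $\mathcal{N}(0,1)$.
Dividing \eqref{eq:expansion} by $v_{n,l}^{1/2}$ finishes the proof.
\hfill$\Box$

\subsection{Proof of Theorem \ref{tm:original}}\label{pr:original}

We check the hypotheses of Theorem~\ref{tm:normal}, starting from
\begin{equation}\label{eq:compare}
\delta_n/q\lesssim c_n^2\qquad\text{and}\qquad q\delta_n\lesssim\Delta_n.
\end{equation}
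Note that $|\cG|\le s$. If $\cGc\ne\emptyset$, then $N_*\asymp nS$, so
$\delta_n/q=qN_*^{-1/2}\lesssim c_{n,\cGc}^2$, while $q\le(s+1)|\cGc|$. If
$\cGc=\emptyset$, then $N_*\asymp np^2$, so $\delta_n/q\lesssim c_{n,\cG}^2$,
while $q=|\cG|\le s$. In either case \eqref{eq:compare} follows.

As $\Delta_n\to0$, multiplying the two bounds in \eqref{eq:compare} gives
$\delta_n\lesssim c_n\ll\tilde r$. The second bound gives
$\delta_n\lesssim\Delta_n\ll\check r$ and
\[
\sqrt{N_l}\,\delta_n(\tau+\delta_n)
\lesssim\sqrt{n|\cS_l|}\,(\Delta_n^{3/2}+\Delta_n^2)\to0.
\]
Hence Theorem~\ref{tm:normal} applies. By Proposition~\ref{pn:variance} and
Condition~\ref{c:kappa}, the nonrandom sequence $v_{n,l}$ converges in
probability to $\kappa_l$. Thus $\kappa_l$ is almost surely equal to the
constant $\lim_nv_{n,l}>0$, and in particular is independent of $Z$. Since
$N_l/(n|\cS_l|)\to1$, Slutsky's lemma gives the result. \hfill$\Box$

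\subsection{Proof of the auxiliary lemma}\label{pr:lemma}

(i) We have $\pi\ge C_1$, and the derivatives of $\pi$ agree with those of
$\gamma$ up to sign. With subscripts denoting partial derivatives,
\[
(\log\pi)_{abc}=\frac{\pi_{abc}}{\pi}
-\frac{\pi_{ab}\pi_c+\pi_{ac}\pi_b+\pi_{bc}\pi_a}{\pi^2}
+\frac{2\pi_a\pi_b\pi_c}{\pi^3}.
\]
Its absolute value is at most
$C_1^{-1}C_2+3C_1^{-2}C_2^2+2C_1^{-3}C_2^3\le C_*$.

(ii) Evaluate all functions at $\btheta_0$, and put
$\varepsilon=(X-\gamma)/\{\gamma(1-\gamma)\}$. Then
$|\varepsilon|\le C_1^{-1}$, and given $\cF_{t-1}$ the variable $\varepsilon$
has mean zero and variance $1/\{\gamma(1-\gamma)\}$. Checking the cases $X=0$
and $X=1$ shows that $\nabla\pi/\pi=\varepsilon\nabla\gamma$ and
$\nabla^2\pi/\pi=\varepsilon\nabla^2\gamma$. Hence
\[
\bg_l=\Av_l(\varepsilon\nabla\gamma),\qquad
\bM_l=\Av_l\bigg[\varepsilon\nabla^2\gamma
-\bigg\{\varepsilon^2-\frac1{\gamma(1-\gamma)}\bigg\}
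\nabla\gamma\nabla\gamma^\T\bigg].
\]
Given $\cF_{t-1}$, the summands at time $t$ are centred and independent.
Distinct summands are therefore uncorrelated, whether they belong to the same
time or not. Only the $N_lw_{l,k}$ summands with $(i,j)\in\cS_l\cap\cS_k$
contribute to $\be_k^\T\bg_l$ or $\bM_l\be_k$, and each contributes at most
$s$ nonzero entries, all bounded by a constant. Adding the variances and
dividing by $N_l^2$ gives the first bound. The second follows on summing over
$k$, since
$\sum_kw_{l,k}=|\cS_l|^{-1}\sum_{(i,j)\in\cS_l}|\cI_{i,j}|\le s$.
\hfill$\Box$

\end{document}
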